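# Laguerre and Gaussian operators on variable Lebesgue spaces: a characterization of the exponents and weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betancor, Dalmasso, Quijano and Scotto proved that the maximal operators, Riesz transforms, Littlewood–Paley functions and Laplace-type multipliers of Laguerre polynomial expansions are bounded on $L^{p(\cdot)}(\mu_\alpha)$ if $\alpha\in[0,\infty)^n$, $p$ is locally log-Hölder continuous, and $|p(x)-p_\infty|\le C|x|^{-2}$. We replace the last hypothesis by a condition that is necessary and sufficient for the boundedness of this family. The result holds for all $\alpha\in(-1,\infty)^n$ and with an arbitrary weight. The exponent need not have a limit at infinity. The same characterization holds for the Ornstein–Uhlenbeck operator.

## 1. Introduction

### 1.1. Setting

Let $X=(0,\infty)^n$ and $\alpha\in(-1,\infty)^n$. Put
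$$dm=\prod_{i=1}^n\frac{2x_i^{2\alpha_i+1}}{\Gamma(\alpha_i+1)}\,dx,\qquad d\mu=d\mu_\alpha=e^{-|x|^2}dm,$$
$$\Delta=-\frac14\sum_{i=1}^n\Big(\partial_i^2+\Big(\frac{2\alpha_i+1}{x_i}-2x_i\Big)\partial_i\Big).$$
After normalization, the products $\prod_i L^{\alpha_i}_{k_i}(x_i^2)$ form an orthonormal basis of $L^2(\mu)$. They are eigenfunctions of $\Delta$ with eigenvalues $k_1+\dots+k_n$, and this defines $\Delta$ as a self-adjoint operator. Let $W_t=e^{-t\Delta}$ and $P_t=e^{-t\sqrt\Delta}$. The family $\mathcal F$ consists of:

- the maximal operators $W_*f=\sup_{t>0}|W_tf|$ and $P_*f=\sup_{t>0}|P_tf|$;
- the Riesz transforms $D^\beta\Delta^{-|\beta|/2}$, $\beta\in\mathbb N^n\setminus\{0\}$, defined to be zero on constants;
- the square functions $g^{\beta,k}f=\|t^{k+|\beta|}\partial_t^kD^\beta P_tf\|_{L^2(dt/t)}$, $k+|\beta|>0$;
- the multipliers of Laplace transform type $\int_0^\infty\phi(t)\Delta W_t\,dt$, $\phi\in L^\infty(0,\infty)$.

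Let $\mathcal P$ be the class of exponents with $1<p^-=\inf p\le p^+=\sup p<\infty$ that are locally log-Hölder continuous:
$$|p(x)-p(y)|\le \frac{C}{\log(e+1/|x-y|)}.$$
They extend continuously to $\overline X$. A *weight* is a measurable function $v:X\to(0,\infty)$. An operator is *bounded* on $L^{p(\cdot)}(v\,d\mu)$ if the norm inequality holds on the dense subspace $L^{p(\cdot)}(v\,d\mu)\cap L^2(\mu)$.

### 1.2. Previous results

Betancor, Dalmasso, Quijano and Scotto [2, Theorem 1.1] proved that all operators in $\mathcal F$ are bounded on $L^{p(\cdot)}(\mu)$ if $\alpha\in[0,\infty)^n$, $p\in\mathcal P$, and
$$|p(x)-p_\infty|\le C|x|^{-2}\quad\text{for some constant }p_\infty. \tag{1.1}$$
Condition (1.1) was introduced by Dalmasso and Scotto [5] for Gaussian Riesz transforms. Moreno, Pineda and Urbina [14] used it for the Ornstein–Uhlenbeck semigroup, and the recent Gaussian application in [16] rests on their theorem. I know of no result for these operators under a weaker condition at infinity.

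For constant $p$, Bailey [1] studied weights of exponential growth for Schrödinger operators by means of an Agmon distance. For the harmonic oscillator, he placed the weights for which the heat maximal operator is bounded between two different classes. Kriegler and Moukambi [10] recently characterized the weights for the local part of the Ornstein–Uhlenbeck maximal operator. For the full operator they gave conditions that are sufficient but not necessary.

### 1.3. New results

For $x,y\in\overline X$ define
$$d(x,y)=\tfrac12|x-y|\,|x+y|,\qquad \rho(x)=\frac1{1+|x|},\qquad Q_x=x+(0,\rho(x)]^n .$$
A *cube* is a set $a+(0,\ell]^n$ with $a\in\overline X$. It is *admissible* if it is contained in some $Q_x$. We write $\|\cdot\|_{p(\cdot)}$ for the Luxemburg norm with respect to $m$, and we set
$$\psi_p(x)=|x|^2\Big(\frac12-\frac1{p(x)}\Big).$$

**Theorem 1.** *Let $\alpha\in(-1,\infty)^n$ and $p\in\mathcal P$. Let $v$ be a weight and put $w=v^{1/p}e^{\psi_p}$. The following are equivalent.*

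1. *$W_*$ is bounded on $L^{p(\cdot)}(v\,d\mu)$.*
2. *Every operator in $\mathcal F$ is bounded on $L^{p(\cdot)}(v\,d\mu)$.*
3. *There are $C<\infty$ and $\theta\in[0,1)$ such that*
$$\|w\chi_Q\|_{p(\cdot)}\|w^{-1}\chi_Q\|_{p'(\cdot)}\le C\,m(Q)\quad\text{for all admissible }Q, \tag{A}$$
$$\|w\chi_{Q_x}\|_{p(\cdot)}\le Ce^{\theta d(x,y)}\|w\chi_{Q_y}\|_{p(\cdot)}\quad\text{for all }x,y\in\overline X. \tag{B}$$

Without a weight there is a pointwise criterion. Call $p\in\mathcal P$ *good* if the statements of Theorem 1 hold with $v=1$.

**Theorem 2.** *Let $\alpha\in(-1,\infty)^n$. An exponent $p\in\mathcal P$ is good if there are $C<\infty$ and $\theta\in[0,1)$ with*
$$|\psi_p(x)-\psi_p(y)|\le\theta\, d(x,y)+C\qquad(x,y\in\overline X). \tag{E}$$
*If $|p(x)-p(y)|\le C\rho(x)^2$ whenever $y\in Q_x$, then (E) is also necessary.*

Under (1.1) we have $\psi_p=(\frac12-\frac1{p_\infty})|x|^2+O(1)$. Since $\big||x|^2-|y|^2\big|\le2d(x,y)$, condition (E) then holds with $\theta=|1-2/p_\infty|$. So Theorem 2 contains the main theorem of [2]. It also covers many exponents that fail (1.1).

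**Corollary 3.** *Let $\alpha\in(-1,\infty)^n$. In (a)–(c), let $p\in\mathcal P$.*

*(a) If $p$ is $C^1$ on $\overline X$ outside a bounded set and $\limsup_{|x|\to\infty}|\nabla\psi_p(x)|/|x|<1$, then $p$ is good. This applies whenever $|x||\nabla p(x)|\to0$, for example to $p(x)=3+\sin\log\log(e^e+|x|)$.*

*(b) Let $n\ge2$ and $p(x)=P(x/|x|)$ for large $|x|$, with $P\in C^1(\overline X\cap S^{n-1})$. Then $p$ is good if and only if the spherical gradient satisfies $|\nabla_SP|<2P\sqrt{P-1}$ on $\overline X\cap S^{n-1}$.*

*(c) Let $1/p(x)=\frac12+a\sin(b\log|x|)$ for large $|x|$, with $0<a<\frac12$ and $b>0$. Then $p$ is good if and only if $a^2(4+b^2)<1$.*

*(d) For every positive function $\omega$ with $\omega(r)\to\infty$ as $r\to\infty$, there is a Lipschitz $p\in\mathcal P$ with $|p(x)-2|\le\omega(|x|)|x|^{-2}$ that is not good.*

Thus (1.1) is far from necessary, although no slower rate of decay is sufficient by itself.

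**Theorem 4.** *Theorems 1 and 2 and Corollary 3 hold in the Gaussian setting, where $X=\mathbb R^n$, $dm=\pi^{-n/2}dx$, $\Delta=-\frac14\sum_i(\partial_i^2-2x_i\partial_i)$, and*
$$d(x,y)=\begin{cases}\frac12|x-y||x+y|,&x\cdot y\ge0,\\[2pt] \frac12(|x|^2+|y|^2),&x\cdot y<0.\end{cases}$$

For constant $p$ this gives a complete answer for the spaces studied in [10]. The Ornstein–Uhlenbeck maximal operator is bounded on $L^p(\omega e^{-p|x|^2/2}dx)$ if and only if $\omega$ satisfies the $A_p$ condition on admissible cubes and $\omega(Q_x)\le Ce^{p\theta d(x,y)}\omega(Q_y)$ for some $\theta<1$.

Necessity is proved for $W_*$, and hence for the family $\mathcal F$. It is not claimed for each of the other operators separately.

### 1.4. Method and credits

We conjugate by $e^{-|x|^2/2}$, which is the standard passage to Laguerre functions. Nowak and Szarek [15] obtained Calderón–Zygmund estimates in that setting for all $\alpha\in(-1,\infty)^n$. We need such estimates with an extra factor $e^{-\sigma d}$ for every $\sigma<1$, and we prove them directly. The quantity $|x-y||x+y|$ and the time parameter $\tau$ below are familiar from Gaussian analysis [13, 8].

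Condition (A) is a local form of the $A_{p(\cdot)}$ condition of [4]. Lemma 5.1 adapts Diening's pointwise argument [6] and ideas of Diening and Hästö on Muckenhoupt weights.

There are two main new steps. Lemma 5.2 shows that local estimates can be summed with no condition on $p$ at infinity. Section 6 uses an averaging argument to prove that the strict inequality $\theta<1$ is necessary.

## 2. Preliminaries

Implicit constants may depend on $n,\alpha,p$, the weight and the operator. The letters $c,C,K$ denote positive constants that may change from line to line. We write $\langle f\rangle_Q=m(Q)^{-1}\int_Qf\,dm$ and $Mf(x)=\sup_{Q\ni x}\langle|f|\rangle_Q$. For a cube $R$, the operator $M_R$ is defined in the same way using only cubes $Q\subset R$.

**Volumes.** Let $V(x,r)=m(B(x,r)\cap X)$, where $B(x,r)$ is the Euclidean ball. Since $\alpha_i>-1$,
$$V(x,r)\approx r^n\prod_i(x_i+r)^{2\alpha_i+1},\qquad \lambda^{c}\lesssim\frac{V(x,\lambda r)}{V(x,r)}\lesssim\lambda^K\quad(\lambda\ge1). \tag{2.1}$$
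A cube of side $r$ at distance $O(r)$ from $x$ has measure $\approx V(x,r)$.

**Lemma 2.1.** *The function $d$ is a metric on $\overline X$, and $d(x,y)\approx|x-y|(|x|+|y|)$. Any two points are joined by an absolutely continuous curve $\gamma$ in $\overline X$ with $d(\gamma(a),\gamma(b))=|a-b|$ and $|\gamma||\gamma'|=1$ a.e.*

*Proof.* The number $2d(x,y)$ is the trace norm of the matrix $xx^T-yy^T$, which gives the triangle inequality. The comparison follows from $x\cdot y\ge0$.

Identify a plane through $0,x,y$ with $\mathbb C$, so that $x$ and $y$ lie in the closed first quadrant. There $d(x,y)=\frac12|x^2-y^2|$. Take for $\gamma$ the preimage under $z\mapsto z^2/2$ of the unit-speed segment from $x^2/2$ to $y^2/2$. It lies in the convex cone generated by $x$ and $y$. ∎

We call these curves geodesics. Since $d(0,x)=|x|^2/2$, the set $\{|x|\le r\}$ has $d$-diameter at most $r^2$.

Write $d=d(x,y)$. We have $|x-y|^2\lesssim d$, $|x||x-y|\lesssim d$ and $\rho(x)/\rho(y)\le1+|x-y|$. Together with (2.1), these give
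$$|x-y|\lesssim(1+d)\rho(x),\qquad \rho(x)\lesssim(1+d)\rho(y),\qquad \Big|\log\frac{m(Q_x)}{m(Q_y)}\Big|\lesssim\log(2+d). \tag{2.2}$$
Conversely, $|x-y|\lesssim\rho(x)$ implies $d\lesssim1$.

For $p\in\mathcal P$ we also have
$$|p(x)-p(y)|\log(2+|x|)\lesssim\log(2+d(x,y)). \tag{2.3}$$
Indeed, if $|x-y|\le(2+|x|)^{-1/2}$, the left side is bounded by log-Hölder continuity. Otherwise $d\gtrsim|x|(2+|x|)^{-1/2}$, so $2+|x|\lesssim(2+d)^2$.

**The spaces.** Define $\|f\|_Y=\|fw\|_{p(\cdot)}$ and $\|g\|_{Y'}=\|g/w\|_{p'(\cdot)}$. Multiplication by $e^{-|x|^2/2}$ is an isometry of $L^{p(\cdot)}(v\,d\mu)$ onto $Y$, and of $L^2(\mu)$ onto $L^2(m)$. We therefore study, on $Y$, the operators
$$\widetilde Tf=e^{-|x|^2/2}\,T(e^{|\cdot|^2/2}f),\qquad T\in\mathcal F.$$
Hölder's inequality and the norm conjugate formula [7, Lemma 3.2.20 and Corollary 3.2.14] state that
$$\tfrac12\|f\|_Y\le\sup_{\|g\|_{Y'}\le1}\int|fg|\,dm\le2\|f\|_Y .$$
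The same holds with $Y$ and $Y'$ interchanged. If $p_1\le p\le p_2$ on $\{f\ne0\}$, the definition of the norm shows that
$$\int|fw|^{p}\,dm\ \text{ lies between }\ \|f\|_Y^{p_1}\ \text{ and }\ \|f\|_Y^{p_2}. \tag{2.4}$$

Call $\lambda>0$ *moderate* for a cube $Q$ of side $\ell\le1$ if $|\log\lambda|\lesssim\log(e/\ell)$, with a constant uniform over the cubes considered. Log-Hölder continuity then gives $\lambda^{p(x)}\approx\lambda^{p(y)}$ for $x,y\in\overline Q$. The same is true with $p'$, $1/p$, $1/p'$ or $1/(p-1)$ in place of $p$. If $Q$ is admissible, then $|x|\lesssim1/\ell$ on $Q$, so $m(Q)$ is moderate by (2.1).

## 3. Kernel estimates

Put
$$q=e^{-t/2},\qquad s=\sqrt{1-q^2},\qquad \tau=\tanh\frac t4=\frac{s^2}{(1+q)^2},\qquad z_i=\frac{qx_iy_i}{s^2}.$$
By the Hille–Hardy formula [11, (4.17.6)], the kernel of $\widetilde W_t$ with respect to $m$ is
$$G_t(x,y)=e^{-\Phi}\prod_{i}s^{-2\alpha_i-2}E_i(z_i),\qquad E_i(z)=\Gamma(\alpha_i+1)z^{-\alpha_i}e^{-2z}I_{\alpha_i}(2z), \tag{3.1}$$
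where
$$\Phi=\frac{(1+q^2)(|x|^2+|y|^2)-4q\,x\cdot y}{2s^2}=\frac{|x-y|^2}{4\tau}+\frac{\tau|x+y|^2}{4}\ \ge\ d(x,y). \tag{3.2}$$

The function $E_i$ is entire, and it is positive on $[0,\infty)$. Moreover $z^{\alpha_i+1/2}E_i(z)$ has a positive limit as $z\to\infty$ in $|\arg z|\le\pi/4$ [11, §5.11]. With $F_i=\log E_i$, Cauchy's estimates give
$$E_i(z)\approx(1+z)^{-\alpha_i-1/2},\qquad |F_i^{(j)}(z)|\lesssim(1+z)^{-j}\qquad(z\ge0,\ j\ge1). \tag{3.3}$$

Let $\Lambda=1+\Phi$, and write $O^*(A)$ for a quantity bounded in absolute value by $C\Lambda^KA$. Conjugation turns $\partial_{x_i}$ into $\delta_i=\partial_{x_i}+x_i$. Below, $\nabla$ is the gradient in $(x,y)$.

**Lemma 3.1.**

*(a) We have $\Lambda^{-K}\lesssim e^{\Phi}\,V(y,s)\,G_t(x,y)\lesssim\Lambda^K$. If $t\le1$ and $x_i\approx y_i$ for all $i$, this holds with $K=0$.*

*(b) For $\beta\neq0$ and $j=0,1$,*
$$\nabla^j\delta^\beta G_t=O^*(qs^{-|\beta|-j}G_t),\qquad \nabla^j\partial_tG_t=O^*(qs^{-2-j}G_t).$$

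*Proof.* From (3.2),
$$|x-y|\le2s\Lambda^{1/2},\qquad |x|+|y|\lesssim\Lambda^{1/2}/s. \tag{3.4}$$
Let $u_i=\min(x_i,y_i)/s$. Then $\max(x_i,y_i)/s\le u_i+2\Lambda^{1/2}$.

(a) By (2.1) and (3.3), it suffices to compare $1+z_i$ with $1+y_i^2/s^2$. For $t\le1$ both lie between $c(1+u_i^2)$ and $C\Lambda(1+u_i^2)$, and they are comparable if $x_i\approx y_i$. For $t\ge1$ both lie between $1$ and $C\Lambda$.

(b) By (3.4), each derivative of $\Phi$ in $(x,y)$ of order $l\ge1$ is $O^*(s^{-l})$. Next,
$$q\max(x_i,y_i)/s\le1+qu_i^2+2\Lambda^{1/2}\le1+z_i+2\Lambda^{1/2},$$
so each derivative of $z_i$ of order $l\ge1$ is $O^*(s^{-l}(1+z_i))$. By (3.3) and the chain rule, the derivatives of $\log G_t$ of order $l\ge1$ are $O^*(s^{-l})$. Hence those of $G_t$ are $O^*(s^{-l}G_t)$. Since $x_i=O^*(s^{-1})$ and $s\le1$, this proves the first estimate for $t\le1$, where $q\approx1$.

Differentiating (3.1), and using $\tau'/\tau=q/s^2$, we find $\delta_iG_t=q\,b_iG_t$ and $\partial_tG_t=qs^{-2}b_0G_t$, where
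$$b_i=s^{-2}\big(2y_i-2qx_i+y_iF_i'(z_i)\big),$$
$$b_0=\frac{|x-y|^2}{4\tau}-\frac{\tau|x+y|^2}4-q\sum_i(\alpha_i+1)-\frac{1+q^2}{2q}\sum_iz_iF_i'(z_i).$$
For $t\le1$ the preceding bounds give $b_0=O^*(1)$ and $\nabla b_0=O^*(s^{-1})$. This proves the second estimate in that range.

For $t\ge1$ we have $s\approx1$ and $z_i/q=x_iy_i/s^2$. So $b_0,\dots,b_n$ and all their derivatives in $(x,y)$ are $O^*(1)$. Both estimates follow from the Leibniz rule. ∎

Put $r=|x-y|$. For each $\sigma\in(0,1)$, (3.2) gives
$$\Lambda^Ke^{-\Phi}\lesssim_\sigma e^{-\sigma d(x,y)}e^{-cr^2/s^2},\qquad c=c(\sigma)>0. \tag{3.5}$$

**Lemma 3.2.** *Let $H_t=\partial_tG_t$, or $H_t=t^{|\beta|/2-1}\delta^\beta G_t$ with $\beta\ne0$. For $\sigma\in(0,1)$, $j=0,1$ and $x\ne y$,*
$$\int_0^\infty|\nabla^jH_t(x,y)|\,dt\lesssim_\sigma\frac{e^{-\sigma d(x,y)}}{r^jV(y,r)}.$$

*Proof.* By Lemma 3.1 and (3.5),
$$e^{\sigma d(x,y)}|\nabla^jH_t|\lesssim\frac{t^{-1-j/2}e^{-cr^2/t}}{V(y,\sqrt t)}\quad(t\le1),\qquad e^{\sigma d(x,y)}|\nabla^jH_t|\lesssim\frac{e^{-t/4}e^{-cr^2}}{V(y,1)}\quad(t\ge1).$$
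The integral of the first majorant over $(0,\infty)$ is $\lesssim r^{-j}/V(y,r)$. To see this, use the upper growth bound in (2.1) for $t<r^2$ and the lower one for $t>r^2$. For the second majorant, (2.1) gives $e^{-cr^2}/V(y,1)\lesssim r^{-j}/V(y,r)$. ∎

## 4. Two estimates for the operators

**Lemma 4.1.** *For $\beta\neq0$ and $f$ in the domain of $\Delta^{|\beta|/2}$, we have $\|D^\beta f\|_{L^2(\mu)}\lesssim\|\Delta^{|\beta|/2}f\|_{L^2(\mu)}$.*

*Proof.* By approximation, assume that $f$ is a finite sum of normalized eigenfunctions, with coefficients $c_k$.

First let $n=1$, $b=\beta$ and $f(x)=F(x^2)$. Then $f^{(b)}$ is a linear combination of the functions $x^{2j-b}F^{(j)}(x^2)$ with $b/2\le j\le b$. For these $j$ set
$$A_j=\int_0^\infty|F^{(j)}|^2u^{\alpha+2j-b}e^{-u}du,\qquad B_j=\int_0^\infty|F^{(j)}|^2u^{\alpha+j}e^{-u}du.$$
The identity $(L_k^\alpha)'=-L_{k-1}^{\alpha+1}$ and orthogonality give
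$$B_j=\Gamma(\alpha+1)\sum_kk(k-1)\cdots(k-j+1)|c_k|^2\lesssim\sum_kk^b|c_k|^2.$$
For $a>-1$, Hardy's inequality applied to $h$ times a cutoff gives
$$\int_0^1|h|^2u^a\,du\lesssim\int_0^2|h'|^2u^{a+2}\,du+\int_1^2|h|^2\,du.$$
Take $h=F^{(j)}$ and $a=\alpha+2j-b$. Since $u^{2j-b}\le u^j$ for $u\ge1$, we obtain $A_j\lesssim A_{j+1}+B_j$ for $j<b$. Also $A_b=B_b$. Hence $\|f^{(b)}\|_{L^2(\mu)}^2\lesssim\sum k^b|c_k|^2$.

For general $n$, apply this in each variable in turn, using Parseval's identity where $\beta_i=0$. This gives $\|D^\beta f\|_{L^2(\mu)}^2\lesssim\sum_k|c_k|^2\prod_ik_i^{\beta_i}$, which suffices. ∎

We use the following consequence of sparse domination on spaces of homogeneous type [12, Theorem 6.1].

> Let $\mathbb H$ be a separable Hilbert space, and let $S:L^2(m)\to L^2(m;\mathbb H)$ be bounded and linear. Suppose that, for boundedly supported $f$, the function $Sf$ is given off the support of $f$ by a kernel $\mathcal K$ with $\|\nabla^j\mathcal K(x,y)\|\lesssim r^{-j}/V(y,r)$ for $j=0,1$. Then, for each such $f$, we have $\|Sf\|_{\mathbb H}\lesssim\sum_{Q\in\mathcal S}\langle|f|\rangle_Q\chi_Q$ a.e., where $\mathcal S$ is a sparse family.

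Here each $Q\in\mathcal S$ lies in a ball of comparable measure, and there are pairwise disjoint sets $E_Q\subset Q$ with $m(E_Q)\gtrsim m(Q)$. Consequently
$$\int\|Sf\|_{\mathbb H}|g|\,dm\lesssim\sum_{Q\in\mathcal S}\langle|f|\rangle_Q\langle|g|\rangle_Q\,m(E_Q)\lesssim\int Mf\,Mg\,dm.$$

**Proposition 4.2.** *Let $T\in\mathcal F$ and $\sigma\in(0,1)$. Then $\widetilde T$ is bounded on $L^2(m)$. For boundedly supported $f\in L^2(m)$ and measurable $g$,*
$$\int|\widetilde Tf||g|\,dm\lesssim\int Mf\,Mg\,dm, \tag{4.1}$$
$$|\widetilde Tf(x)|\lesssim_\sigma\int\frac{e^{-\sigma d(x,y)}}{V(y,|x-y|)}|f(y)|\,dm(y)\quad\text{for a.e. }x\notin\operatorname{supp}f. \tag{4.2}$$

*Proof.* Lemma 3.1(a) and (3.5) give $G_t\lesssim e^{-\sigma d}e^{-cr^2/s^2}/V(y,s)$. This implies (4.2) for $W_*$. By the symmetry of $G_t$ it also implies $\widetilde W_*f\lesssim Mf$, which gives (4.1) and the $L^2$ bound. Subordination gives $P_*f\le W_*f$.

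The other operators are bounded on $L^2$ by the spectral theorem and Lemma 4.1. We claim that for each of them $|\widetilde Tf|=\|Sf\|_{\mathbb H}$, where
$$Sf(x)=\int_0^\infty\varphi(t)\int H_t(x,y)f(y)\,dm(y)\,dt,\qquad \varphi\in L^\infty((0,\infty);\mathbb H),$$
and $H_t$ is one of the kernels of Lemma 3.2.

For a multiplier take $\mathbb H=\mathbb C$, $H_t=\partial_tG_t$ and $\varphi=-\phi$. For a Riesz transform take $\mathbb H=\mathbb C$, $H_t=t^{|\beta|/2-1}\delta^\beta G_t$ and $\varphi=1/\Gamma(|\beta|/2)$.

For $g^{\beta,k}$ use the subordination formulas
$$P_u=\int_0^\infty\eta(u/\sqrt t)\,W_t\,\frac{dt}t,\qquad \partial_uP_u=\int_0^\infty\frac{e^{-u^2/4t}}{\sqrt{\pi t}}\,\partial_tW_t\,dt,\qquad \eta(z)=\frac{ze^{-z^2/4}}{2\sqrt\pi}.$$
Take $\mathbb H=L^2(du/u)$ and $\varphi(t)(u)=\Theta(u/\sqrt t)$, with the following choices.

- If $\beta\ne0$, let $H_t=t^{|\beta|/2-1}\delta^\beta G_t$ and $\Theta(z)=z^{k+|\beta|}\eta^{(k)}(z)$.
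- If $\beta=0$, let $H_t=\partial_tG_t$ and $\Theta(z)=\pi^{-1/2}z^k\frac{d^{k-1}}{dz^{k-1}}e^{-z^2/4}$.

In both cases $\Theta$ is bounded, and $\|\varphi(t)\|_{\mathbb H}$ is finite and independent of $t$.

The integrals in $t$ converge in $L^2(m)$ as improper integrals (for each fixed $u$ in the case of $g^{\beta,k}$), by the spectral theorem and Lemma 4.1. This proves the claim.

Off the support of $f$, Lemma 3.2 justifies Fubini's theorem. So $S$ has the kernel $\mathcal K=\int_0^\infty\varphi(t)H_t\,dt$, and $\|\nabla^j\mathcal K\|\lesssim e^{-\sigma d}r^{-j}/V(y,r)$ for $j=0,1$. This gives (4.2), and sparse domination gives (4.1). ∎

## 5. Sufficiency in Theorem 1

Assume (A) and (B). If $Q\subset R$ are admissible, then $m(Q)\le2\|\chi_Q\|_Y\|\chi_R\|_{Y'}$. So (A) gives
$$\frac{m(Q)}{m(R)}\lesssim\frac{\|\chi_Q\|_Y}{\|\chi_R\|_Y}\le1. \tag{5.1}$$
We write $p_Q^-$ and $p_Q^+$ for the infimum and supremum of $p$ on $Q$.

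**Lemma 5.1.** *There is $\ell_0\in(0,1]$ such that $M_R$ is bounded on $Y$ and on $Y'$, uniformly over admissible cubes $R$ of side at most $\ell_0$.*

*Proof.* Condition (A) is symmetric, so it suffices to treat $Y$. Multiplying $w$ by a constant changes neither (A) nor the conclusion. We may therefore assume $\|\chi_R\|_Y=1$. Put $\omega=w^{p}$, so that $\int_R\omega\,dm=1$.

Let $Q\subset R$ be a cube, and let $p_0$ be a value of $p$ on $Q$. By (5.1) and (2.1), the number $\|\chi_Q\|_Y$ is moderate for $Q$. So are $m(Q)$ and $\|\chi_Q\|_{Y'}\approx m(Q)/\|\chi_Q\|_Y$. By (2.4), the average $a=\langle\omega\rangle_Q$ satisfies $a\approx\|\chi_Q\|_Y^{p_0}/m(Q)$, so it is moderate too. Since $\omega^{-1/(p-1)}=w^{-p'}$,
$$\big\langle(a/\omega)^{1/(p-1)}\big\rangle_Q\approx a^{1/(p_0-1)}\frac{\|\chi_Q\|_{Y'}^{p_0'}}{m(Q)}\approx\Big(\frac{\|\chi_Q\|_Y\|\chi_Q\|_{Y'}}{m(Q)}\Big)^{p_0'}\lesssim1.$$
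On $R$ we have $(a/\omega)^{1/(p_R^+-1)}\le1+(a/\omega)^{1/(p-1)}$. Thus $\omega$ lies in the classical Muckenhoupt class $A_{p_R^+}(R,m)$, with a constant independent of $R$.

We now use two classical facts, in the quantitative form of [9]. An $A_b$ weight belongs to $A_{b-\varepsilon}$ for some $\varepsilon>0$, and the maximal operator is bounded on $L^b$ with an $A_b$ weight. For $b\in[p^-,p^+]$, the number $\varepsilon$ and all bounds depend only on $p^\pm$, the $A_b$ constant and the doubling constant.

The spaces $(R,m)$ are uniformly doubling, so $\varepsilon$ does not depend on $R$. Choose $\ell_0$ so that $p_R^+-p_R^-\le\varepsilon$ whenever $R$ has side at most $\ell_0$. Then $M_R$ is uniformly bounded on $L^b(R,\omega\,dm)$ with $b=p_R^-$.

Let $\|f\|_Y\le1$ and $x\in Q\subset R$, and put $\lambda=\langle|f|\rangle_Q$. Then $\lambda\le2\|\chi_Q\|_{Y'}/m(Q)$. If $\lambda\ge1$, it follows that $\lambda$ is moderate, and Jensen's inequality gives
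$$\lambda^{p(x)/b}\lesssim\lambda^{p_Q^-/b}\le\langle|f|^{p_Q^-/b}\rangle_Q\le1+\langle|f|^{p/b}\rangle_Q.$$
If $\lambda<1$, then $\lambda^{p(x)/b}\le1$. Therefore
$$\int_R(M_Rf)^p\omega\,dm\lesssim1+\int_R\big(M_R(|f|^{p/b})\big)^b\omega\,dm\lesssim1+\int_R|f|^p\omega\,dm\le2.$$
By (2.4), $\|M_Rf\|_Y\lesssim1$. ∎

Let $\varepsilon_0=\ell_0/(48\sqrt n)$. Let $\Omega_j=a_j+(0,\ell_j]^n$ be the dyadic cubes that are maximal subject to $\ell_j\le\varepsilon_0\rho(a_j)$. They partition $X$. Since $\rho(x)\le2\rho(y)$ when $|x-y|\le1$, maximality gives $\ell_j\ge\varepsilon_0\rho(a_j)/4$.

By (2.2), the cubes with $d(x,a_j)\le r$ have side $\gtrsim\rho(x)/(1+r)$ and lie in a Euclidean ball of radius $\lesssim(1+r)\rho(x)$. Hence
$$\#\{j:d(x,a_j)\le r\}\lesssim(1+r)^{2n}. \tag{5.2}$$
Write $d_{jk}=d(a_j,a_k)$, $f_k=f\chi_{\Omega_k}$ and $g_j=g\chi_{\Omega_j}$. For $x\in\overline{\Omega}_j$ and $y\in\overline\Omega_k$ we have $d(x,y)=d_{jk}+O(1)$.

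**Lemma 5.2.** *For every $\varepsilon>0$,*
$$\sum_{j,k}e^{-\varepsilon d_{jk}}\|f_k\|_Y\|g_j\|_{Y'}\lesssim_\varepsilon\|f\|_Y\|g\|_{Y'}.$$

*Proof.* Let $\|f\|_Y=\|g\|_{Y'}=1$. Put $A_k=\|f_k\|_Y$, $B_j=\|g_j\|_{Y'}$ and $p_k^\pm=p^\pm_{\Omega_k}$. Then $A_k,B_j\le1$, and (2.4) gives
$$\sum_kA_k^{p_k^+}\le1,\qquad\sum_jB_j^{(p_j^-)'}\le1.$$
Let $\eta_k=(2+|a_k|)^{-4n-1}$. By (5.2) with $x=0$, we have $\sum\eta_k<\infty$.

If $A_k\le\eta_k$, then $A_kB_j\le\eta_k$. If $A_k>\eta_k$, then (2.3) gives
$$A_k^{p_j^-}\le A_k^{p_k^+}\,\eta_k^{-|p_j^--p_k^+|}\lesssim(2+d_{jk})^KA_k^{p_k^+}.$$
Using Young's inequality in the second case, we obtain in both cases
$$A_kB_j\lesssim\eta_k+(2+d_{jk})^KA_k^{p_k^+}+B_j^{(p_j^-)'}.$$
By (5.2), the symmetric matrix $e^{-\varepsilon d_{jk}}(2+d_{jk})^K$ has bounded row sums. The lemma follows. ∎

**Proof that (3) implies (2).** Fix $T\in\mathcal F$ and $\sigma\in(\theta,1)$. Let $f\in Y\cap L^2(m)$ and $g\in Y'$. Since $\widetilde T$ is sublinear and bounded on $L^2(m)$, we have $|\widetilde Tf|\le\sum_k|\widetilde Tf_k|$ a.e. By duality and Lemma 5.2, it suffices to prove
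$$\int|\widetilde Tf_k||g_j|\,dm\lesssim e^{-(\sigma-\theta)d_{jk}}\|f_k\|_Y\|g_j\|_{Y'}. \tag{5.3}$$
In the two cases below, dist is the Euclidean distance.

*Case 1: $\operatorname{dist}(\Omega_j,\Omega_k)>\ell_k$.* Then $V(y,|x-y|)\gtrsim m(\Omega_k)$ for $x\in\Omega_j$ and $y\in\Omega_k$. By (4.2) and Hölder's inequality, the left side of (5.3) is at most
$$Ce^{-\sigma d_{jk}}\frac{\|\chi_{\Omega_j}\|_Y\|\chi_{\Omega_k}\|_{Y'}}{m(\Omega_k)}\|f_k\|_Y\|g_j\|_{Y'}.$$
By (A), the fraction is $\lesssim\|\chi_{\Omega_j}\|_Y/\|\chi_{\Omega_k}\|_Y$. By (5.1), $\|\chi_{\Omega_i}\|_Y\approx\|\chi_{Q_{a_i}}\|_Y$ for every $i$. So (B) bounds the fraction by $Ce^{\theta d_{jk}}$, and (5.3) follows.

*Case 2: $\operatorname{dist}(\Omega_j,\Omega_k)\le\ell_k$.* Then $\ell_j\le8\ell_k$ and $d_{jk}\lesssim1$. There is a cube $R$ of side $24\ell_k$ containing every point of $X$ within distance $\ell_k$ of $\Omega_j\cup\Omega_k$. By the choice of $\varepsilon_0$, it is admissible and has side at most $\ell_0$.

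On $R$ we have $Mf_k\lesssim M_Rf_k$. Indeed, let $Q$ be a cube meeting $R$. If $Q$ is larger than $R$, then $m(Q)\gtrsim m(R)$. Otherwise $Q\cap R$ lies in a subcube of $R$ with the same side as $Q$, and hence of comparable measure.

For $x\notin R$ we have $Mf_k(x)\lesssim\|f_k\|_{L^1(m)}/V(a_k,|x-a_k|)$. Both bounds also hold for $g_j$. Summing over dyadic annuli and using (2.1), we get
$$\int_{X\setminus R}V(a_k,|x-a_k|)^{-2}\,dm(x)\lesssim\frac1{m(R)}.$$
Therefore (4.1) gives
$$\int|\widetilde Tf_k||g_j|\,dm\lesssim\int_RM_Rf_k\,M_Rg_j\,dm+m(R)\langle|f_k|\rangle_R\langle|g_j|\rangle_R\le2\int_RM_Rf_k\,M_Rg_j\,dm.$$
Hölder's inequality and Lemma 5.1 now give (5.3). ∎

## 6. Necessity in Theorem 1

Clearly (2) implies (1). Assume (1). By monotone convergence, $\|\widetilde W_*f\|_Y\lesssim\|f\|_Y$ for all nonnegative $f\in Y$.

### Step 1. Local consequences

Let $Q,Q'$ be cubes with comparable sides $\ell,\ell'\le1$, at distance $O(\ell)$ from each other, on which $|x|\lesssim1/\ell$. For $t=\ell^2$ we have $s\approx\ell$ and $\Phi\lesssim1$ on $Q'\times Q$. Lemma 3.1(a) gives $G_t\gtrsim1/m(Q)$ there. Hence
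$$\langle|f|\rangle_Q\|\chi_{Q'}\|_Y\lesssim\|f\chi_Q\|_Y .$$
Take $Q'=Q$ admissible. The choice $f=\min(1,1/w)$ shows that $\chi_Q\in Y$. Taking the supremum over $\|f\|_Y\le1$ gives (A). It follows that the indicator of every bounded set is in $Y$.

For general $Q,Q'$ as above, the choice $f=\chi_Q$ and symmetry give
$$\|\chi_Q\|_Y\approx\|\chi_{Q'}\|_Y. \tag{6.1}$$
Define $\Psi(x)=\log\|\chi_{Q_x}\|_Y$. This function is continuous, by dominated convergence. By (2.2) and (6.1), $|\Psi(x)-\Psi(y)|\lesssim1$ when $d(x,y)\le1$. Subdividing a geodesic, we get
$$|\Psi(x)-\Psi(y)|\lesssim1+d(x,y). \tag{6.2}$$

### Step 2. Reduction to one scale

**Claim.** *There are $L>1$ and $r_0$ such that $\Psi(y)-\Psi(x)\le L-1$ whenever $d(x,y)=L$ and $|x|\ge r_0$.*

The claim implies (B). Given any $x,y$, cut a geodesic from $x$ to $y$ into pieces of length $L$ and one shorter piece. At most $1+r_0^2/L$ pieces start in $\{|z|<r_0\}$. Apply (6.2) to these and to the shorter piece, and apply the claim to the rest. This gives
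$$\Psi(y)-\Psi(x)\le(1-1/L)\,d(x,y)+C,$$
which is (B) with $\theta=1-1/L$.

To prove the claim, let $N$ be a large integer and put $L=N^8$. Suppose that there are pairs $x,y$, with $|x|$ arbitrarily large, such that
$$d(x,y)=L,\qquad\Psi(y)-\Psi(x)>L-1. \tag{6.3}$$
We shall show that $N\lesssim1$. From now on all constants are independent of $N$, and $|x|$ is taken sufficiently large in terms of $N$.

### Step 3. Averaging makes $\Psi$ almost linear

Put $h=\rho(x)$ and write $y=x+hL'\mathbf e$ with $|\mathbf e|=1$ and $L'>0$. By (2.2), $|x-y|\lesssim Lh$. So $h|x+y|\to2$ and $L'\to L$ as $|x|\to\infty$. We may assume $|L'-L|\le1$.

Let $U(\zeta)=\Psi(x+h\zeta)$. Its domain contains $[0,L']\mathbf e+[0,\infty)^n$. For $\zeta,\zeta'$ in the domain with $|\zeta|,|\zeta'|\le2L$, (6.2) gives
$$|U(\zeta)-U(\zeta')|\lesssim1+|\zeta-\zeta'|. \tag{6.4}$$

Let $\xi=\lambda\mathbf e+\xi'$ be a random vector, where $\lambda$ is uniform on $[0,L']$, $\xi'$ is uniform on $[2N^4,3N^4]^n$, and the two are independent. If $|\zeta|\le N^4$, then $|\xi+\zeta|\le2L$, and every coordinate of $x+h(\xi+\zeta)$ is at least $hN^4$. For such $\zeta$ define
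$$\overline U(\zeta)=\mathbb E\,[U(\xi+\zeta)-U(\xi)].$$
The laws of $\xi$ and $\xi+\zeta'$ differ by $O(|\zeta'|N^{-4})$ in total variation. Apply this to the function $U(\cdot+\zeta)-U$, which is $O(1+|\zeta|)$ by (6.4). For $|\zeta|+|\zeta'|\le N^4$ we obtain
$$|\overline U(\zeta+\zeta')-\overline U(\zeta)-\overline U(\zeta')|\lesssim(1+|\zeta|)\,|\zeta'|\,N^{-4}. \tag{6.5}$$

Let $\nu=(\overline U(e_1),\dots,\overline U(e_n))$, where the $e_l$ are the coordinate vectors. Then $|\nu|\lesssim1$. Starting from $0$, we can get within distance $O(1)$ of any $\zeta$ with $|\zeta|\le10N^2$ by $O(N^2)$ steps $\pm e_l$. Each step contributes an error $O(N^{-2})$ in (6.5). Therefore
$$\overline U(\zeta)=\nu\cdot\zeta+O(1)\qquad(|\zeta|\le10N^2). \tag{6.6}$$

In the direction $\mathbf e$ the average over $\lambda$ telescopes. By (6.3) and (6.4),
$$\overline U(N^2\mathbf e)=\frac1{L'}\,\mathbb E\int_0^{N^2}\big[U(\xi'+(L'+a)\mathbf e)-U(\xi'+a\mathbf e)\big]\,da\ge\frac{N^2}{L'}(L-CN^4)\ge N^2-C.$$
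Comparing with (6.6), we find
$$|\nu|\ge1-CN^{-2}. \tag{6.7}$$

### Step 4. A test function

We show that, after weighting, the maximal operator spreads a ball of radius $N$ over a tube of length $N^2$, in units of $h$.

Let $\nu_0=\nu/|\nu|$ and $I=\{i\in\mathbb Z^n:|i|\le N\}$. Let $J$ be the set of $j\in\mathbb Z^n$ for which there is $\kappa_j\in[N^2,2N^2]$ with $|j-2\kappa_j\nu_0|\le N$. Then
$$\#I\approx N^n,\qquad\#J\approx N^{n+1}.$$
For $i\in I\cup J$ put $Q^i=x+h(\xi+i+(0,1]^n)$. These cubes are disjoint, and (6.1) gives $\|\chi_{Q^i}\|_Y\approx e^{U(\xi+i)}$.

For $j\in J$ choose $t_j$ so that $\tau=\kappa_jh^2$. Then $t_j\le1$ and $s\approx Nh$. Let $i\in I$, $x'\in Q^j$ and $y'\in Q^i$. We have $|x'-y'|=h(|j-i|+O(1))$, and $h|x'+y'|\to2$ uniformly as $|x|\to\infty$. So the value of $\Phi$ at $(t_j,x',y')$ is
$$\frac{|j-i|^2}{4\kappa_j}+\kappa_j+O(1)=\nu_0\cdot(j-i)+\frac{|j-i-2\kappa_j\nu_0|^2}{4\kappa_j}+O(1)\le\nu\cdot(j-i)+C.$$
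The last step uses $|j-i-2\kappa_j\nu_0|\le2N$, the bounds $0\le\nu_0\cdot(j-i)\le6N^2$, and (6.7).

The coordinates of $x'$ and $y'$ are at least $hN^4$, and $|x'-y'|\lesssim hN^2$. So Lemma 3.1(a) applies with $K=0$, and $m(Q^i)/V(y',s)\approx N^{-n}$. Thus
$$\widetilde W_{t_j}\chi_{Q^i}\gtrsim N^{-n}e^{-\nu\cdot(j-i)}\quad\text{on }Q^j.$$

Let $F=\sum_{i\in I}\chi_{Q^i}/\|\chi_{Q^i}\|_Y$. Since $t_j$ does not depend on $i$,
$$\sum_{j\in J}\|\chi_{Q^j}\widetilde W_*F\|_Y\gtrsim N^{-n}\sum_{j\in J}\sum_{i\in I}\exp\big(U(\xi+j)-U(\xi+i)-\nu\cdot(j-i)\big).$$
By (6.6), each exponent has expectation $O(1)$. By Jensen's inequality, the right side has expectation $\gtrsim\#J$. Fix a value of $\xi$ for which it is $\gtrsim\#J$.

Let $p_1$ and $p_2$ be the infimum and supremum of $p$ on $B(x,3Lh)\cap X$, which contains all the cubes. We have $\int(Fw)^p\,dm=\#I$, so (2.4) gives $\|F\|_Y\le(\#I)^{1/p_1}$. Also by (2.4), every $H\in Y$ satisfies $\sum_{j\in J}\|\chi_{Q^j}H\|_Y^{p_2}\le\|H\|_Y^{p_2}$. Hölder's inequality for sums now gives
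$$\#J\lesssim(\#J)^{1-1/p_2}\|\widetilde W_*F\|_Y\lesssim(\#J)^{1-1/p_2}(\#I)^{1/p_1}.$$
Hence $N^{1/p_2}\lesssim N^{n(1/p_1-1/p_2)}$. Since $p$ is uniformly continuous, $p_2-p_1\to0$ as $|x|\to\infty$. We conclude that $N^{1/p^+}\lesssim1$.

So the claim holds with $L=N^8$ once $N$ is large enough. This completes the proof of Theorem 1. ∎

## 7. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** Here $w=e^{\psi_p}$. Condition (E) implies that the oscillation of $\psi_p$ on $\overline{Q}_x$ is bounded uniformly in $x$. So does the hypothesis $|p(x)-p(y)|\le C\rho(x)^2$ for $y\in Q_x$.

In either case, let $Q$ be admissible and $x\in\overline Q$. Since $m(Q)$ is moderate,
$$\|\chi_Q\|_Y\approx e^{\psi_p(x)}m(Q)^{1/p(x)},\qquad\|\chi_Q\|_{Y'}\approx e^{-\psi_p(x)}m(Q)^{1/p'(x)}.$$
Thus (A) holds, and $\Psi(x)=\psi_p(x)+p(x)^{-1}\log m(Q_x)+O(1)$. We have $|\log m(Q_x)|\lesssim\log(2+|x|)$, so (2.2) and (2.3) give
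$$\Psi(x)-\Psi(y)=\psi_p(x)-\psi_p(y)+O\big(\log(2+d(x,y))\big).$$
The error is absorbed by increasing $\theta$ slightly. Hence (B) is equivalent to (E), and Theorem 1 applies. ∎

**Proof of Corollary 3.** (a) Multiply $\psi_p$ by a smooth function that vanishes on a large ball and equals $1$ near infinity. The product $\psi$ is $C^1$ and differs from $\psi_p$ by a bounded function. For some $\theta<1$ and $r_0$,
$$|\nabla\psi(x)|\le\big(\theta+C\chi_{\{|x|\le r_0\}}\big)|x|.$$
A geodesic satisfies $|\gamma||\gamma'|=1$ and spends time at most $r_0^2$ in $\{|x|\le r_0\}$. Integrating along it gives (E). The last assertion follows from $\nabla\psi_p=(1-2/p)x+|x|^2p^{-2}\nabla p$.

(b), (c) Let $\psi$ be given on $\overline X\setminus\{0\}$ by the formula that defines $\psi_p$ near infinity. Put $\vartheta=\max|\nabla\psi(x)|/|x|$. If $\vartheta<1$, then $p$ is good by (a).

Conversely, let $p$ be good. Since $|\nabla p|\lesssim1/|x|$ near infinity, Theorem 2 gives (E). We have $d(\lambda x,\lambda y)=\lambda^2d(x,y)$, and $\psi(\lambda x)=\lambda^2\psi(x)$ along a sequence $\lambda\to\infty$. So $\psi$ satisfies (E) with $C=0$. Letting $y\to x$ gives $\vartheta\le\theta<1$.

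In (b), $|\nabla\psi|^2/|x|^2=(1-2/P)^2+P^{-4}|\nabla_SP|^2$. In (c), $\vartheta=a\sqrt{4+b^2}$. These give the stated conditions.

(d) Let $\psi(x)=\sum_{k\ge1}\big(k-\big||x|^2-r_k^2\big|\big)_+$. Choose $r_k$ increasing so fast that the summands have disjoint supports in $\{|x|\ge1\}$ and $8\psi(x)\le\min(|x|^2,\omega(|x|))$.

Define $1/p=\frac12-\psi/|x|^2$. Then $\psi_p=\psi$, $0\le p-2\le\omega(|x|)|x|^{-2}$, and $p$ is Lipschitz with $|\nabla p|\lesssim\rho$ a.e. Take $x,y$ on one ray with $|x|^2=r_k^2$ and $|y|^2=r_k^2+k$. Then $\psi(x)-\psi(y)=k=2d(x,y)$. So (E) fails, and $p$ is not good by Theorem 2. ∎

## 8. Proof of Theorem 4

The preceding proofs use the Laguerre setting through (2.1), Lemma 2.1, the bound (3.2), Lemma 3.1 and Lemma 4.1. We check these in the Gaussian setting.

- **Volumes.** We have $V(x,r)=cr^n$, which is (2.1) with $\alpha_i=-\frac12$.
- **The metric.** If $\varphi$ is the angle between $x$ and $y$, then
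$$4d(x,y)^2=|x|^4+|y|^4-2|x|^2|y|^2\cos\min(2\varphi,\pi).$$
So $d$ is the Euclidean cone metric, with radial coordinate $|x|^2/2$, over the sphere with its angular metric doubled [3, §3.6]. For $x\cdot y\ge0$ the geodesic is the one in Lemma 2.1. For $x\cdot y<0$ it is the broken line through $0$. In both cases $d(x,y)\approx|x-y|(|x|+|y|)$.
- **The kernel.** Mehler's formula gives $G_t=s^{-n}e^{-\Phi}$. This is (3.1) with $\alpha_i=-\frac12$ and $E_i\equiv1$. When $x\cdot y<0$, the first expression in (3.2) shows that $\Phi\ge d$. The bounds (3.4) hold because $|x|+|y|\le|x-y|+|x+y|$. Lemma 3.1(a) holds with $K=0$ for all $t,x,y$. The proof of Lemma 3.1(b) applies with all terms involving $z_i$ omitted.
- **The $L^2$ bound.** Lemma 4.1 follows from $\partial_ih_k=\sqrt{2k_i}\,h_{k-e_i}$ for the normalized Hermite polynomials $h_k$.

In Section 6, the points in (6.3) satisfy $x\cdot y>0$ for large $|x|$, so the formula for $d$ used there is unchanged. The lower bounds on coordinates in Steps 3 and 4 served only to stay inside $X$, to take $K=0$, and to compare volumes. They are now unnecessary. The remaining arguments apply as written. ∎

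## References

1. J. Bailey, *Weights of exponential growth and decay for Schrödinger-type operators*, arXiv:2002.01026.
2. J. J. Betancor, E. Dalmasso, P. Quijano, R. Scotto, *Harmonic analysis operators associated with Laguerre polynomial expansions on variable Lebesgue spaces*, arXiv:2202.11137.
3. D. Burago, Yu. Burago, S. Ivanov, *A Course in Metric Geometry*, Amer. Math. Soc., 2001.
4. D. Cruz-Uribe, L. Diening, P. Hästö, *The maximal operator on weighted variable Lebesgue spaces*, Fract. Calc. Appl. Anal. 14 (2011), 361–374.
5. E. Dalmasso, R. Scotto, *Riesz transforms on variable Lebesgue spaces with Gaussian measure*, Integral Transforms Spec. Funct. 28 (2017), 403–420.
6. L. Diening, *Maximal function on generalized Lebesgue spaces $L^{p(\cdot)}$*, Math. Inequal. Appl. 7 (2004), 245–253.
7. L. Diening, P. Harjulehto, P. Hästö, M. Růžička, *Lebesgue and Sobolev Spaces with Variable Exponents*, Lecture Notes in Math. 2017, Springer, 2011.
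8. J. García-Cuerva, G. Mauceri, S. Meda, P. Sjögren, J. L. Torrea, *Functional calculus for the Ornstein–Uhlenbeck operator*, J. Funct. Anal. 183 (2001), 413–450.
9. T. Hytönen, C. Pérez, E. Rela, *Sharp reverse Hölder property for $A_\infty$ weights on spaces of homogeneous type*, J. Funct. Anal. 263 (2012), 3883–3899.
10. C. Kriegler, J. Moukambi, *Ornstein–Uhlenbeck semigroup maximal operator on weighted $L^p$ space*, arXiv:2609.28571.
11. N. N. Lebedev, *Special Functions and Their Applications*, Dover, 1972.
12. E. Lorist, *On pointwise $\ell^r$-sparse domination in a space of homogeneous type*, J. Geom. Anal. 31 (2021), 9366–9405.
13. T. Menárguez, S. Pérez, F. Soria, *The Mehler maximal function: a geometric proof of the weak type 1*, J. London Math. Soc. 61 (2000), 846–856.
14. J. Moreno, E. Pineda, W. Urbina, *The boundedness of the Ornstein–Uhlenbeck semigroup on variable Lebesgue spaces with respect to the Gaussian measure*, arXiv:1911.06375.
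15. A. Nowak, T. Z. Szarek, *Calderón–Zygmund operators related to Laguerre function expansions of convolution type*, arXiv:1102.1633.
16. Y. W. Qiu, C. Roberto, *Boundedness of the Riesz potential associated to diffusion operators in Lebesgue spaces*, arXiv:2611.24601.
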